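\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\recap}[1]{\noindent\textbf{Lemma~\ref{#1}.}\ }

\title{Unambiguity, complementation and the growth\\ of context-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A context-free language either grows exponentially or is \emph{bounded}, that is, contained in some $w_1^*\cdots w_k^*$. The complement of a context-free language need not obey this alternative, even when no word has more than two derivations. We prove that it does when the grammar is unambiguous. Such a complement need not be context-free, so the pumping arguments behind the classical theorem are unavailable. We replace them by an arithmetic argument: the asymptotic frequencies of factors in the complement range over a discrete set.

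The theorem holds for multiple context-free grammars, and more generally for grammars with rational weights of either sign whose series takes its values in $\N$. The alternative is decidable, and in the bounded case so are regularity and equivalence. Without any hypothesis on growth, we also show that one can decide whether an unambiguous grammar defines a piecewise testable language.
\end{abstract}

\section{Introduction}

Two classical methods describe the size of a context-free language. The first is pumping. It shows that a context-free language is either bounded or of exponential growth~\cite{Tro81,Inc01,BG02}. The second is counting. When the grammar is unambiguous, the generating function of the language is algebraic~\cite{CS63}.

The two methods behave differently under complementation. Pumping is lost, since the complement of an unambiguous language need not be context-free~\cite{HU66,MO23}. Counting survives, but the number of words says little about their shape. For instance, the prefixes of the infinite words $(a^kb)^\omega$, for $k\ge0$, form a language with exactly $n+1$ words of length $n$. So does $a^*b^*$. The second language is bounded and the first is not.

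This raises the following question. If an unambiguous grammar misses only subexponentially many words, must the missed words form a bounded language? We prove that they must (Corollary~\ref{cor:main}). The result extends to multiple context-free grammars~\cite{SMFK91}, and it fails as soon as two derivations per word are allowed. Figure~\ref{fig:summary} summarises the situation.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
context-free grammar & the language & its complement\\
\hline
unambiguous & bounded \cite{Tro81,Inc01,BG02} & bounded (Cor.~\ref{cor:main})\\
at most two derivations & bounded \cite{Tro81,Inc01,BG02} & may be unbounded (Sec.~\ref{sec:sharp})\\
\hline
\end{tabular}
\caption{What subexponential growth implies.}
\label{fig:summary}
\end{figure}

The proof counts, for every word $v$, the occurrences of $v$ inside the missed words. This gives infinitely many generating functions, obtained from systems of equations of unbounded size. We show that their poles all lie in one finite set. Since the coefficients are integers, the asymptotic frequency of $v$ is then an integer multiple of a constant independent of $v$. Only boundedly many words of each length can therefore be frequent, and this forces periodicity. A second use of the same argument controls the places where periodicity fails.

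The theorem is effective. One can decide which side of the alternative holds, and on the bounded side one can decide regularity and equivalence (Theorem~\ref{th:decide}). For arbitrary unambiguous grammars we decide piecewise testability (Theorem~\ref{th:pt}). We do not settle regularity or equivalence for arbitrary unambiguous grammars.

\subsection*{Related works}

One line of work concerns growth. Flajolet~\cite{Fla87} asked whether a context-free language can have intermediate growth. Incitti~\cite{Inc01} and Bridson and Gilman~\cite{BG02} showed that it cannot, as had Trofimov~\cite{Tro81} earlier. Grigorchuk and Mach\`i~\cite{GM99} gave an indexed language of intermediate growth. These results are about the words that a grammar generates, and their proofs use the derivations of those words.

A second line of work uses small complements to prove inherent ambiguity, following Flajolet~\cite{Fla87}. The result closest to ours is that of Autebert, Flajolet and Gabarr\'o~\cite{AFG87}: if the complement of the set of prefixes of an infinite word is unambiguous context-free, then the word is ultimately periodic. Rampersad~\cite{Ram07} showed that there is no unambiguous grammar for the binary words containing an overlap, or for the words that are not factors of the Thue--Morse word. The idea of playing algebraicity against the integrality of slowly growing coefficients comes from this line of work. Our theorem removes every assumption on the form of the complement. The new ingredient is the uniformity of Lemma~\ref{lem:uniform}. The step from few factors to periodicity is the argument of Morse and Hedlund~\cite{MH38}.

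Finally, deciding properties of unambiguous grammars through generating functions goes back to Semenov~\cite{Sem73}, and Lemma~\ref{lem:alg} is a version of this standard method. Equivalence of unambiguous context-free grammars is a long-standing open problem; see~\cite{BCNSW23,Mak22}. It is decidable for context-free grammars restricted to a given bounded language~\cite{BCNSW23}, and our theorem supplies such a language. Piecewise testability is undecidable for general context-free grammars, although separability by piecewise testable languages is decidable~\cite{CMRZZ17}. The latter algorithm does not apply to a complement, but we use the combinatorial characterisation on which it rests.

\subsection*{Plan of the paper}

Section~\ref{sec:grammars} introduces the grammars and explains why unambiguity is needed. Section~\ref{sec:automata} studies the series obtained by running an automaton on a grammar. Section~\ref{sec:main} proves the main theorem, and Sections~\ref{sec:decide} and~\ref{sec:pt} give the algorithms. Section~\ref{sec:discussion} discusses inherent ambiguity and the questions that remain. The proofs of the technical lemmas are in the appendix.

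\section{The grammars}\label{sec:grammars}

We first fix the vocabulary of growth, and then describe a class of series that contains both an unambiguous language and its complement.

\subsection{The classical setting}

Let $\Sigma$ be a finite alphabet. A language is \emph{bounded} if it is contained in $w_1^*\cdots w_k^*$ for some nonempty words $w_1,\dots,w_k$. Finite languages are bounded, and so are subsets, finite unions and finite products of bounded languages. We write $|w|_v$ for the number of occurrences of a nonempty word $v$ as a factor of $w$.

A \emph{series} is a map $f:\Sigma^*\to\Q$, and $\supp f$ is the set of words on which it is nonzero. A \emph{counting series} is a series with values in $\N$. Its \emph{growth function} is
\[
 F(n)=\sum_{|w|\le n}f(w).
\]
The growth is \emph{exponential} if $\limsup_n F(n)^{1/n}>1$, and \emph{subexponential} otherwise. The growth of a language $L$ is that of its characteristic series $\chi_L$. A bounded language has at most polynomial growth.

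We use the following classical theorem.

\begin{theorem}[Fatou~\cite{Fat06}]\label{th:fatou}
If $g\in\mathbb Z[[t]]$ converges for $|t|<1$ and is algebraic over $\Q(t)$, then $g$ is a rational function and all its poles are roots of unity.
\end{theorem}

\subsection{Weighted grammars}

A \emph{grammar} will mean a non-erasing multiple context-free grammar~\cite{SMFK91}. It has finitely many nonterminals, each with a positive integer called its \emph{fan-out}, and a start symbol $S$ of fan-out $1$. It has finitely many rules
\[
 A(s_1,\dots,s_m)\leftarrow B_1(\vec x_1),\dots,B_r(\vec x_r)\qquad(r\ge0).
\]
Here $m$ is the fan-out of $A$, the length of the list $\vec x_i$ is the fan-out of $B_i$, and all the variables are distinct. The $s_j$ are words over $\Sigma$ and these variables, and each variable occurs exactly once in $s_1\cdots s_m$.

A derivation tree $\tau$ of $A$ yields an $m$-tuple of words, by substituting the yields of its subtrees for the variables. Its \emph{size} $|\tau|$ is the total length of this tuple. The grammar is \emph{unambiguous} if no word has two derivations from $S$. Context-free grammars are those in which every fan-out is $1$, and the reader may keep this case in mind throughout.

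\begin{definition}
A grammar is \emph{proper} if every nonterminal has at least one derivation, and only finitely many of each size. A \emph{weighted grammar} is a proper grammar with a rational weight on each rule. The weight $\wt(\tau)$ of a derivation is the product of the weights of its rules. A series is \emph{grammatical} if, for some weighted grammar, it maps each word to the sum of the weights of its derivations from $S$.
\end{definition}

\subsection{Relation between weighted and unambiguous grammars}

Negative weights make complementation possible.

\begin{lemma}\label{lem:closure}
Grammatical series are effectively closed under rational linear combinations and under restriction to a regular language. If $L$ has an unambiguous grammar, then $\chi_L$ and $\chi_{\Sigma^*\setminus L}$ are effectively grammatical.
\end{lemma}
\begin{proof}
By the usual union and product constructions. See Appendix~\ref{app:closure}.
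\end{proof}

A weighted grammar for $\chi_{\Sigma^*\setminus L}$ has derivations for every word, and those of the words of $L$ cancel. Pumping these derivations therefore gives no information on the support.

\subsection{Discussion on ambiguity}\label{sec:sharp}

Consider the following variant of the language of~\cite{GM99}:
\[
 D=\{\,a^{n_1}b\,a^{n_2}b\cdots a^{n_k}b \mid k\ge0,\ 1\le n_1\le n_2\le\dots\le n_k\,\}.
\]
Its words of length $n$ correspond to the partitions of $n$ into parts at least $2$, so its growth function is $e^{\Theta(\sqrt n)}$. It is subexponential, and $D$ is not bounded.

One deterministic pushdown automaton can check the inequalities $n_{2i-1}\le n_{2i}$, and another the inequalities $n_{2i}\le n_{2i+1}$. Hence $\{a,b\}^*\setminus D$ is a union of two deterministic context-free languages. It has a context-free grammar with at most two derivations per word. Thus unambiguity cannot be replaced by any larger bound on the number of derivations.

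\section{Growth and boundedness}

\subsection{Running an automaton on a grammar}\label{sec:automata}

Let $K$ be $\Q$ or a field $\Q(x_1,\dots,x_k)$ of rational functions. An \emph{automaton} over $K$ is a family $\alpha=(\alpha_a)_{a\in\Sigma}$ of square matrices over $K$, indexed by a common finite set of states. For $w=a_1\cdots a_n$ put $\alpha_w=\alpha_{a_1}\cdots\alpha_{a_n}$. For a series $f$, define the matrix of power series
\[
 f[\alpha]=\sum_{w\in\Sigma^*}f(w)\,\alpha_w\,t^{|w|}.
\]
We write $\mathbf 1$ and $\mathbf 0$ for the one-state automata in which every letter has weight $1$ and $0$ respectively. Thus $f[\mathbf 1]$ is the ordinary generating function of $f$.

\begin{lemma}[Algebraicity]\label{lem:alg}
Let $f$ be grammatical and let $g$ be a $K$-linear combination of entries of $f[\alpha]$. Then $g$ is algebraic over $K(t)$, and a nonzero polynomial annihilating $g$ can be computed. One can decide whether $g$ is zero and whether it is rational, and compute it in the latter case.
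\end{lemma}
\begin{proof}
The product of the grammar and the automaton gives a polynomial system with an invertible Jacobian. See Appendix~\ref{app:alg}.
\end{proof}

In general the singularities of $f[\alpha]$ depend on $\alpha$. The next lemma shows that they stay in a fixed finite set when $\alpha$ is assembled from a fixed stock of components.

\begin{definition}
Let $\B$ be a finite set of automata over $\Q$. An automaton $\alpha$ over $\Q$ is a \emph{chain over $\B$} if its states are divided into blocks $1,\dots,r$ so that every $\alpha_a$ is block upper triangular and the restriction of $\alpha$ to each block is a member of $\B$. The number of blocks and the entries above the diagonal blocks are arbitrary.
\end{definition}

\begin{lemma}[Uniformity]\label{lem:uniform}
For every grammatical series $f$ and every finite $\B$, there is a nonzero $q\in\Q[t]$ such that, for all chains $\alpha$ over $\B$, the entries of $f[\alpha]$ are integral over $\Q[t,1/q]$.
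\end{lemma}
\begin{proof}
Once the unknowns attached to the diagonal blocks are known, the others are found by solving a succession of linear systems. Only finitely many determinants can occur in these systems. See Appendix~\ref{app:uniform}.
\end{proof}

For series with integer coefficients, uniformity restricts the leading term of the growth.

\begin{lemma}[Discreteness]\label{lem:discrete}
For every grammatical series $f$ and every finite $\B$, there is an integer $P\ge1$ with the following property. Let $g=\sum_n g_nt^n$ be a nonzero sum of entries of $f[\alpha]$, where $\alpha$ is a chain over $\B$. Suppose that all $g_n$ lie in $\N$ and that $G(n)=g_0+\dots+g_n$ is subexponential. Then $G(n)\sim\gamma n^e$, where $e\in\N$ and $\gamma$ is a positive integer multiple of $1/(e!\,P^e)$.
\end{lemma}
\begin{proof}
Take $q$ from Lemma~\ref{lem:uniform}, and choose $P$ so that $\zeta^P=1$ for every root of unity $\zeta$ with $q(\zeta)=0$. By Theorem~\ref{th:fatou}, $g$ is rational and its poles are roots of unity. It is also integral over $\Q[t,1/q]$. This ring is integrally closed, so $g$ belongs to it. Hence all the poles of $\sum_nG(n)t^n=g/(1-t)$ are $P$-th roots of unity.

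By partial fractions, $G(Pm)$ agrees for large $m$ with a polynomial in $m$, which is nonzero. Let $\lambda m^e$ be its leading term. The $e$-th finite difference of this polynomial is $e!\,\lambda$, which is therefore a positive integer. Since $G$ is nondecreasing, $G(n)\sim\lambda(n/P)^e$.
\end{proof}

Taking $\B=\{\mathbf 1\}$, we see that a nonzero grammatical counting series of subexponential growth satisfies $F(n)\sim cn^d$ with $c>0$ and $d\in\N$. We call $d$ its \emph{degree}.

\subsection{Subexponential growth implies boundedness}\label{sec:main}

We can now state the main result. Its proof occupies the rest of this subsection.

\begin{theorem}[Dichotomy]\label{th:main}
A grammatical counting series either has exponential growth or has bounded support.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $L\subseteq L'$ be languages with unambiguous multiple context-free grammars. Then $L'\setminus L$ is either bounded or of exponential growth. In particular this holds for $\Sigma^*\setminus L$.
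\end{corollary}
\begin{proof}
By Lemma~\ref{lem:closure}, $\chi_{L'}-\chi_L$ is a grammatical counting series.
\end{proof}

\begin{example}
Let $f$ be the characteristic series of $a^*b^*\cup(ab)^*$. Its degree is $2$. In its words of length at most $n$, the factors $aa$ and $bb$ occur $\Theta(n^3)$ times, while $ab$ and $ba$ occur $O(n^2)$ times. We regard an occurrence of $ab$ or $ba$ as a break in periodicity. The words with at most one break form a bounded language. Removing them leaves $abab(ab)^*$, which has degree $1$. In this remainder $ab$ and $ba$ have become the frequent factors, and there are no breaks.
\end{example}

The general proof follows the example. Fix a grammatical counting series $f$ with $F(n)\sim cn^d$ and $c>0$. For a nonempty word $v$, put
\[
 O_v(n)=\sum_{|w|\le n}f(w)\,|w|_v .
\]
Call $v$ \emph{rare} if $O_v(n)=O(n^d)$, and \emph{frequent} otherwise.

\begin{lemma}\label{lem:frequent}
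There is an $\ell\ge1$ such that, for every word $v$ of length $\ell$, at most one letter $a$ makes $va$ frequent.
\end{lemma}
\begin{proof}
For $v=a_1\cdots a_m$, consider the automaton $\alpha$ on the states $0,\dots,m$ with a transition from $i-1$ to $i$ on $a_i$, and a loop on every letter at $0$ and at $m$, all of weight $1$. Then $(\alpha_w)_{0,m}=|w|_v$. Whatever $v$ is, $\alpha$ is a chain over $\{\mathbf 0,\mathbf 1\}$. Let $P$ be given by Lemma~\ref{lem:discrete} for this set.

Since $O_v(n)\le nF(n)$, that lemma shows that the limit
\[
 \mu(v)=\lim_{n\to\infty}O_v(n)/n^{d+1}
\]
exists. It is zero if $v$ is rare. If $v$ is frequent, the exponent given by the lemma is $d+1$, and so
\[
 \mu(v)\ge\delta:=\frac{1}{(d+1)!\,P^{d+1}}.
\]
For each $m$ we have $\sum_{|v|=m}O_v(n)\le nF(n)$, and hence $\sum_{|v|=m}\mu(v)\le c$. The number $N_m$ of frequent words of length $m$ is therefore at most $c/\delta$.

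Every occurrence of $v$ in $w$ is followed by a letter unless it ends $w$. Thus $0\le O_v(n)-\sum_aO_{va}(n)\le F(n)$, and
\[
 \mu(v)=\sum_{a\in\Sigma}\mu(va).
\]
So a frequent word has at least one frequent extension $va$, and a rare word has none. The bounded sequence $(N_m)$ is then nondecreasing, and any $\ell$ with $N_{\ell+1}=N_\ell$ has the required property.
\end{proof}

Fix such an $\ell$. A \emph{break} of a word $w$ is an occurrence in $w$ of a rare word of length $\ell+1$. Let $b(w)$ be the number of breaks.

\begin{lemma}\label{lem:few}
For every $B\in\N$, the language $\{w\mid b(w)\le B\}$ is bounded and regular.
\end{lemma}
\begin{proof}
In a word without breaks, each letter after the first $\ell$ is determined by the $\ell$ letters before it. So the words without breaks that begin with a given word of length $\ell$ are either finitely many, or prefixes of one ultimately periodic word. In both cases they form a bounded language. Hence the set $U$ of all words without breaks is bounded.

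Cut a word $w$ after the first letter of each break. Breaks have length at least $2$, so none lies inside a piece. As $U$ contains the empty word, $b(w)\le B$ implies $w\in U^{B+1}$, which is bounded. For regularity, a finite automaton can remember the last $\ell$ letters and count breaks up to $B+1$.
\end{proof}

The last lemma says that almost all the weight of $f$ lies on one of these languages.

\begin{lemma}\label{lem:tail}
There is a $B\in\N$ such that $\displaystyle\sum_{|w|\le n,\ b(w)>B}f(w)=o(n^d)$.
\end{lemma}
\begin{proof}
Let $F_m(n)$ be the sum of $f(w)$ over the words with $|w|\le n$ and $b(w)=m$. Take the deterministic automaton whose state is the last $\ell$ letters read, or the whole input while it is shorter than that. Write its transition matrices as $\beta_a+\beta'_a$, where $\beta'_a$ consists of the transitions that complete a break.

Form an automaton $\alpha$ with $m+1$ blocks, with $\beta_a$ on the diagonal and $\beta'_a$ just above it. Started at the initial state of the first block, it ends in the last block exactly on the words with $m$ breaks. So $F_m$ is the sequence of partial sums of the coefficients of a sum of entries of $f[\alpha]$. For every $m$, the automaton $\alpha$ is a chain over the same set $\{\beta\}$.

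Since $F_m\le F$, Lemma~\ref{lem:discrete} shows that $c_m=\lim_nF_m(n)/n^d$ exists and is an integer multiple of a positive constant independent of $m$. Also $\sum_mc_m\le c$. Hence there is a $B$ with $c_m=0$ for all $m>B$.

It remains to rule out weight escaping to larger and larger values of $m$. There are finitely many rare words of length $\ell+1$, so for some constant $c'$ and all $n\ge1$,
\[
 \sum_{m}m\,F_m(n)=\sum_{v\text{ rare},\ |v|=\ell+1}O_v(n)\le c'n^d .
\]
For every $B'>B$ this gives
\[
 \limsup_{n\to\infty}\frac1{n^d}\sum_{m>B}F_m(n)\le\sum_{B<m\le B'}c_m+\frac{c'}{B'}=\frac{c'}{B'} .
\]
Letting $B'$ tend to infinity proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:main}]
Let $f$ be a nonzero grammatical counting series of subexponential growth. We argue by induction on its degree $d$. If $d=0$, then $F$ is bounded and $\supp f$ is finite.

Otherwise take $B$ from Lemma~\ref{lem:tail}, and let $f'$ be the restriction of $f$ to the words with more than $B$ breaks. By Lemmas~\ref{lem:closure} and~\ref{lem:few}, $f'$ is a grammatical counting series. By Lemma~\ref{lem:tail}, it is zero or has degree less than $d$, so its support is bounded. Finally
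\[
 \supp f\subseteq\{w\mid b(w)\le B\}\cup\supp f',
\]
which is bounded by Lemma~\ref{lem:few}.
\end{proof}

\subsection{Effectiveness of the dichotomy}\label{sec:decide}

As usual, the unambiguity of an input grammar is a promise and is not checked.

\begin{theorem}[Decidability]\label{th:decide}
Given an unambiguous grammar for a language $L$, one can decide whether $C=\Sigma^*\setminus L$ has subexponential growth. If it does, one can
\begin{enumerate}
\item compute words $w_1,\dots,w_k$ such that $C\subseteq w_1^*\cdots w_k^*$;
\item decide whether $L$ is regular;
\item decide whether a second unambiguous grammar generates $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{th:fatou}, the growth of $C$ is subexponential exactly when $\chi_C[\mathbf 1]$ is rational with all its poles at roots of unity. Lemma~\ref{lem:alg} decides this. Suppose that it holds.

(1) A counting series $f$ is zero exactly when $f[\mathbf 1]$ is. Lemmas~\ref{lem:closure} and~\ref{lem:alg} therefore decide whether $C$ meets a given regular language. Enumerate the tuples $(w_1,\dots,w_k)$ until $C$ avoids the complement of $w_1^*\cdots w_k^*$. The search ends by Corollary~\ref{cor:main}.

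(2) Put $E=\{\vec n\in\N^k\mid w_1^{n_1}\cdots w_k^{n_k}\in C\}$ and $y_i=t^{|w_i|}x_i$. The weighted regular expression $(x_1w_1)^*\cdots(x_kw_k)^*$ is computed by an automaton $\alpha$ over $\Q(x_1,\dots,x_k)$ with suitable initial and final vectors. Hence
\[
 H=\sum_{\vec n\in E}y_1^{n_1}\cdots y_k^{n_k}
\]
is a linear combination of entries of $\chi_C[\alpha]$. We claim that the following are equivalent:
\begin{enumerate}
\item[(a)] $C$ is regular;
\item[(b)] for some $h\ge1$, adding $h$ to a coordinate $n_i\ge h$ never changes membership in $E$;
\item[(c)] for some $h\ge1$, the series $H\prod_i(1-y_i^h)$ is a polynomial.
\end{enumerate}
If (a) holds, choose $h$ so that every $w_i^h$ is idempotent in the syntactic monoid of $C$; this gives (b). If (b) holds, then $C$ is a finite union of products of languages of the form $w_i^r$ or $w_i^r(w_i^h)^*$, which gives (a). Also, the series in (c) then has degree less than $2h$ in each $y_i$. If (c) holds, then $(1-y_i^h)H$ has bounded degree in $y_i$ for each $i$, which gives (b) with a multiple of $h$.

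Condition (c) says that $H$ is rational and that its reduced denominator is, up to a constant, a product of distinct cyclotomic polynomials, each in one of the $y_i$. This is decidable by Lemma~\ref{lem:alg}.

(3) If the complement $C'$ of the second language grows exponentially, the languages differ. Otherwise, concatenate the lists given by (1) for $C$ and for $C'$. Form the two series $H$ and $H'$ over this common list, and test whether $H-H'=0$.
\end{proof}

\subsection{Complements of arbitrary growth}\label{sec:pt}

One regularity question can be answered whatever the growth of the complement. A language is \emph{piecewise testable} if it is a finite Boolean combination of languages $\Sigma^*a_1\Sigma^*\cdots a_m\Sigma^*$.

\begin{theorem}\label{th:pt}
It is decidable whether an unambiguous multiple context-free grammar generates a piecewise testable language.
\end{theorem}

We need two published results. For a nonempty $\Gamma\subseteq\Sigma$, let $\Gamma^\circledast$ be the set of words whose set of letters is exactly $\Gamma$. A \emph{pattern} consists of words $u_0,\dots,u_p$ and nonempty sets $\Gamma_1,\dots,\Gamma_p\subseteq\Sigma$. It defines the decreasing sequence of regular languages
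\[
 R_n=u_0(\Gamma_1^\circledast)^nu_1\cdots(\Gamma_p^\circledast)^nu_p\qquad(n\ge1).
\]
A language \emph{contains} the pattern if it meets every $R_n$. The first result is that two languages can be separated by a piecewise testable language if and only if they contain no common pattern~\cite{CMRZZ17}.

The second is that a diagonal of a D-finite power series, and in particular of an algebraic one, is D-finite~\cite{Lip88}. That is, it satisfies in each variable a nonzero linear differential equation with polynomial coefficients. The construction of these equations is effective; see also~\cite{BCKN20}, where it is applied to unambiguous automata.

\begin{lemma}\label{lem:pattern}
It is decidable whether the support of a grammatical counting series contains a given pattern.
\end{lemma}
\begin{proof}
A differential equation bounds the last $n$, if there is one, for which the support meets $R_n$. See Appendix~\ref{app:pattern}.
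\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:pt}]
Let $L$ be the language, and run two searches in parallel. The first looks for a piecewise testable $R$ such that $L$ avoids $\Sigma^*\setminus R$ and $\Sigma^*\setminus L$ avoids $R$. Each candidate is tested as in Theorem~\ref{th:decide}(1). The second looks for a pattern contained in both $L$ and $\Sigma^*\setminus L$, using Lemma~\ref{lem:pattern}. By the characterisation above, exactly one of the searches succeeds.
\end{proof}

\section{Discussion and perspectives}\label{sec:discussion}

\subsection{Inherent ambiguity}

Read contrapositively, Corollary~\ref{cor:main} is a criterion for ambiguity that needs no generating function. If a language has subexponential growth and is not bounded, then its complement has no unambiguous multiple context-free grammar.

For example, let $\mathbf x$ be an infinite word that is not ultimately periodic. Its prefixes do not form a bounded language. Indeed, if they all lay in $w_1^*\cdots w_k^*$, K\"onig's lemma would give an infinite run on $\mathbf x$ of the natural automaton for this expression, and that run would end in one of its $k$ cycles. So the criterion applies to every language of subexponential growth that contains the prefixes of $\mathbf x$.

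This covers the set of prefixes itself, the factors of the Thue--Morse word and the overlap-free binary words. It thus extends the results of~\cite{AFG87,Ram07} quoted in the introduction to multiple context-free grammars. It also covers the set of factors of any such $\mathbf x$ of zero entropy. For a Sturmian word that set has $n+1$ words of each length $n$, so its generating function is rational and gives no obstruction.

\subsection{Conclusion}

We have shown that the words missed by an unambiguous grammar obey the same growth alternative as the words it generates, and that the alternative is effective.

The proof uses the absence of negative values in an essential way: in Lemma~\ref{lem:frequent}, a bound on a sum of frequencies bounds the number of nonzero terms. It therefore says nothing about the symmetric difference of two incomparable unambiguous languages. Is that set also either bounded or of exponential growth? For complements of exponential growth, we do not know how far beyond piecewise testability one can go towards deciding regularity.

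\appendix

\section{Detailed proofs}

\subsection{Proof of Lemma~\ref{lem:closure}}\label{app:closure}

\recap{lem:closure}Grammatical series are effectively closed under rational linear combinations and under restriction to a regular language. If $L$ has an unambiguous grammar, then $\chi_L$ and $\chi_{\Sigma^*\setminus L}$ are effectively grammatical.

\begin{proof}
The zero series is given by a single rule of weight $0$. For $c_1f_1+c_2f_2$, take the disjoint union of the two grammars and add a new start symbol with rules $S(x)\leftarrow S_i(x)$ of weight $c_i$.

For the restriction to the language of a complete deterministic automaton, annotate each component of each nonterminal with a source state and a target state. Annotate the rules in all consistent ways, keeping their weights. A derivation has exactly one annotation for each choice of source states at its root. Add a new start symbol leading, with weight $1$, to the copies of $S$ that go from the initial state to a final state. Delete the nonterminals that have no derivation. The result is a weighted grammar for the restriction, unless the start symbol has been deleted, in which case the restriction is zero.

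Finally, let $L\ne\emptyset$ have an unambiguous grammar. Delete the nonterminals that occur in no derivation from $S$. Inserting the derivations of a remaining nonterminal into one fixed context maps them injectively to derivations of $S$, and adds a constant to their size. As $S$ has at most $|\Sigma|^n$ derivations of size $n$, the grammar is proper. With all weights equal to $1$ it defines $\chi_L$. This applies to $\Sigma^*$ too, and $\chi_{\Sigma^*\setminus L}=\chi_{\Sigma^*}-\chi_L$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:alg}}\label{app:alg}

\recap{lem:alg}Let $f$ be grammatical and let $g$ be a $K$-linear combination of entries of $f[\alpha]$. Then $g$ is algebraic over $K(t)$, and a nonzero polynomial annihilating $g$ can be computed. One can decide whether $g$ is zero and whether it is rational, and compute it in the latter case.

\begin{proof}
\emph{The system.} For a nonterminal $A$ of fan-out $m$ and a tuple of states $\pi=(p_1,q_1,\dots,p_m,q_m)$, put
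\[
 Y_{A,\pi}=\sum_{\tau}\wt(\tau)\,t^{|\tau|}\prod_{j=1}^m(\alpha_{w_j})_{p_j,q_j}.
\]
Here $\tau$ ranges over the derivations of $A$, and $(w_1,\dots,w_m)$ is the yield of $\tau$. By properness this is an element of $K[[t]]$. The entries of $f[\alpha]$ are the $Y_{S,\pi}$.

A \emph{$\pi$-labelling} of a rule $A(s_1,\dots,s_m)\leftarrow B_1(\vec x_1),\dots,B_r(\vec x_r)$ puts a state at each of the $|s_j|+1$ boundaries of the symbols of each $s_j$, beginning with $p_j$ and ending with $q_j$. Each symbol then lies between two states. The states around the variables of $B_i$ form a tuple $\pi_i$. Splitting derivations at the root gives
\begin{equation}\label{eq:system}
 Y_{A,\pi}=\sum_{\text{rules }\rho\text{ of }A}\ \sum_{\pi\text{-labellings}}\wt(\rho)\prod_{(p,a,q)}t\,(\alpha_a)_{p,q}\ \prod_{i=1}^rY_{B_i,\pi_i},
\end{equation}
where $(p,a,q)$ ranges over the occurrences of letters in $\rho$, with the states around them.

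\emph{The Jacobian.} Write $A\rhd B$ if some rule of $A$ contains no letter, has $B$ as a child, and all its other children have a derivation of size $0$. This relation is acyclic. Indeed, a cycle through $A$ would give a nontrivial context of size $0$, and iterating it would give infinitely many derivations of $A$ of one size.

Let $J$ be the Jacobian matrix of the right-hand side of~\eqref{eq:system}. Evaluate it at the series $Y_{A,\pi}$ and set $t=0$. The entry in row $(A,\pi)$ and column $(B,\pi')$ then vanishes unless $A\rhd B$. The resulting matrix is nilpotent, so $\det(\mathrm{Id}-J)$ has constant term $1$.

Now regard the $Y_{A,\pi}$ as unknowns, and add an unknown $z$ with the equation $z\det(\mathrm{Id}-J)=1$. Every solution of the enlarged system over the algebraic closure of $K(t)$ is nonsingular, hence isolated. Its ideal is therefore zero-dimensional, and our series give a solution of it. Elimination computes a nonzero $Q\in K[t,y]$ with $Q(t,g)=0$.

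\emph{The tests.} The coefficients of $g$ are computable. Indeed, along a branch of a derivation the size drops at every step that does not follow $\rhd$, which bounds the height of a derivation in terms of its size.

Write $Q=y^kQ_1$ with $Q_1(t,0)\ne0$. If $g\ne0$, then $Q_1(t,g)=0$, so $g$ divides $Q_1(t,0)$ in $K[[t]]$. The order of $g$ is then at most that of $Q_1(t,0)$, and finitely many coefficients decide whether $g=0$.

Finally, $g$ is rational exactly when it equals a root of $Q$ in $K(t)$. These roots are found by factoring. For each such root $r$ without a pole at $0$, apply the zero test to $g-r$, which is annihilated by $Q(t,y+r)$ with its denominators cleared.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:uniform}}\label{app:uniform}

\recap{lem:uniform}For every grammatical series $f$ and every finite $\B$, there is a nonzero $q\in\Q[t]$ such that, for all chains $\alpha$ over $\B$, the entries of $f[\alpha]$ are integral over $\Q[t,1/q]$.

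\begin{proof}
We keep the notation of Appendix~\ref{app:alg}. Let $M$ be the largest fan-out, and let $\alpha$ be a chain over $\B$. For $\pi=(p_1,q_1,\dots,p_m,q_m)$, let $u_j$ and $v_j$ be the numbers of the blocks containing $p_j$ and $q_j$.

By triangularity, $Y_{A,\pi}=0$ unless $u_j\le v_j$ for all $j$, and we discard the other unknowns. Likewise we keep in~\eqref{eq:system} only the labellings whose block numbers are nondecreasing along each $s_j$, since the other terms are zero. Say that a symbol \emph{jumps} if the states around it lie in different blocks.

Define the \emph{span} of $\pi$ to be $\sum_j(v_j-u_j)$, and its \emph{width} to be the number of $j$ with $u_j<v_j$. In any labelling, the span of $\pi$ is the sum of the spans of the $\pi_i$ and of the increases in block number across the letters.

\emph{Span zero.} If $\pi$ has span $0$, then each factor $(\alpha_{w_j})_{p_j,q_j}$ in the definition of $Y_{A,\pi}$ is computed inside a single block, hence in a member of $\B$. So these unknowns take their values in a finite set $Z$ of series that does not depend on $\alpha$. The elements of $Z$ are algebraic by Appendix~\ref{app:alg}.

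\emph{Positive span.} Call one unknown \emph{earlier} than another if it has smaller span, or the same span and larger width. Widths are at most $M$, so this relation is well founded.

Fix a span $\sigma>0$, a width $\omega$, and a set $I$ of at most $2M$ blocks. Let $U$ be the set of unknowns of span $\sigma$ and width $\omega$ whose states all lie in blocks of $I$. Every unknown of positive span belongs to such a set.

Consider a term in the equation of some $Y_{A,\pi}\in U$, and suppose that one of its factors $Y_{B_i,\pi_i}$ is not earlier than $Y_{A,\pi}$. Then $\pi_i$ has span $\sigma$ and width at most $\omega$. By additivity of the span, the other children have span $0$ and no letter jumps. Each of the $\omega$ words $s_j$ with $u_j<v_j$ must therefore contain a jumping variable of $B_i$. Hence $\pi_i$ has width exactly $\omega$, and each of these words contains exactly one jumping symbol. It follows that every state of the labelling lies in one of the blocks $u_j,v_j$. In particular $Y_{B_i,\pi_i}\in U$. Its coefficient in the term is a product of the weight of a rule, elements of $Z$, and factors $t\,(\beta_a)_{p,q}$ with $\beta\in\B$.

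The equations of the unknowns of $U$ thus take the form
\begin{equation}\label{eq:linear}
 (\mathrm{Id}-J_U)\,Y_U=E_U ,
\end{equation}
where $J_U$ collects the coefficients just described, and the entries of $E_U$ are polynomials over $\Q$ in $t$ and in earlier unknowns. At $t=0$ an entry of $J_U$ vanishes unless its nonterminals are related by $\rhd$. So $\det(\mathrm{Id}-J_U)$ has constant term $1$.

\emph{Finitely many determinants.} The matrix $J_U$ involves no entry of $\alpha$ outside the diagonal blocks in $I$. Renumber these blocks as $1,\dots,|I|$. Then $J_U$ is determined by the list of the members of $\B$ that they carry, and by the set $U$ of unknowns over their states. As $|I|\le2M$, there are finitely many possibilities. So, as $\alpha,\sigma,\omega$ and $I$ vary, $\det(\mathrm{Id}-J_U)$ ranges over a finite set $\Delta$ of nonzero elements of $\Q[t,Z]$.

Let $R$ be the $\Q[t]$-algebra generated by $Z$ and the inverses of the elements of $\Delta$. By Cramer's rule applied to~\eqref{eq:linear}, and by induction along the relation ``earlier'', every $Y_{A,\pi}$ lies in $R$, for every chain $\alpha$.

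The algebra $R$ is generated by finitely many elements algebraic over $\Q(t)$. Choose a nonzero annihilating polynomial in $\Q[t][y]$ for each of them, and let $q$ be the product of the leading coefficients. The generators are integral over $\Q[t,1/q]$, and therefore so is every element of $R$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pattern}}\label{app:pattern}

\recap{lem:pattern}It is decidable whether the support of a grammatical counting series contains a given pattern.

\begin{proof}
Let $f$ be the series. For each single $n$, Lemmas~\ref{lem:closure} and~\ref{lem:alg} decide whether $\supp f$ meets $R_n$. If $p=0$, the $R_n$ are all equal and we are done.

Otherwise, run on $f$ an automaton for the weighted regular expression
\[
 u_0\,(x_1\Gamma_1^\circledast)^*\,u_1\cdots(x_p\Gamma_p^\circledast)^*\,u_p .
\]
By Lemma~\ref{lem:alg} this gives an algebraic power series in $x_1,\dots,x_p,t$, with an annihilating polynomial. Let $h_n(t)$ be its coefficient of $(x_1\cdots x_p)^n$. All contributions are nonnegative, so for $n\ge1$ we have $h_n\ne0$ exactly when $\supp f$ meets $R_n$.

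The series $\sum_nh_n(t)s^n$ is the diagonal in $x_1,\dots,x_p$. By~\cite{Lip88}, we can compute a nonzero linear differential equation for it in the variable $s$, with coefficients in $\Q[s,t]$. Comparing coefficients of the powers of $s$ and shifting the index gives a recurrence
\[
 c_0(n,t)\,h_n+c_1(n,t)\,h_{n+1}+\dots+c_r(n,t)\,h_{n+r}=0\qquad(n\ge0),
\]
where the $c_j$ are polynomials and $c_0\ne0$. Compute an $N\ge1$ such that $c_0(n,t)$ is a nonzero polynomial in $t$ for every $n\ge N$.

We claim that $\supp f$ contains the pattern if and only if it meets $R_N$. One direction is immediate. For the other, suppose that it meets $R_N$ but not every $R_n$. Since the $R_n$ decrease, there is an $n\ge N$ with $h_n\ne0$ and $h_{n+j}=0$ for all $j\ge1$. This contradicts the recurrence.
\end{proof}

\end{document}
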